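\documentclass[12pt]{amsart}
\usepackage{enumerate}

\renewcommand{\phi}{\varphi}
\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\IC}{\mathbf{C}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The free resolvent]{On the free resolvent without the Haagerup inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehner expanded the resolvent of a sum of free operators in a series of
alternating products and showed that it is a bounded operator as soon as
the series converges in $L^2$. We give a short self-contained proof of his
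theorem. The Haagerup inequality and the analytic continuation argument
are both replaced by cutting each product in the middle and inserting one
projection.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a non-selfadjoint operator cannot be read off from its
moments, and to locate it one has to bound the resolvent. For sums of free
operators, such as convolution operators on free products of groups, a
theorem of Lehner \cite[Theorem~3.3]{Lehner} reduces this task to the
computation of one $L^2$-norm for each summand. The purpose of this note is
to simplify its proof. We first fix the terminology, for which \cite{VDN}
is a general reference.

\begin{Definition}
A \emph{non-commutative probability space} $(\alg{A},\phi)$ consists of a
complex algebra with unit $I$ and a linear functional with $\phi(I)=1$. We
call it a \emph{$C^*$-probability space} if $\alg{A}$ is a $C^*$-algebra
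and $\phi$ is a faithful state. Elements of $\ker\phi$ are
\emph{centered}.

Given unital subalgebras $\alg{A}_1,\dots,\alg{A}_N$, a \emph{word} of
\emph{length} $n$ and \emph{type} $(i_1,\dots,i_n)$ is a product
$a_1\cdots a_n$ of centered elements $a_k\in\alg{A}_{i_k}$ with
$i_k\ne i_{k+1}$ for all $k<n$. The empty word is $I$. The subalgebras are
\emph{free} if all nonempty words are centered. Elements are \emph{free},
respectively \emph{$*$-free}, if the unital algebras, respectively
$C^*$-algebras, which they generate are free.
\end{Definition}

The Cauchy transform of $a\in\alg{A}$ is
$G_a(\zeta)=\phi((\zeta-a)^{-1})=\sum_{n\ge0}\phi(a^n)\zeta^{-n-1}$. There
is a unique power series $R_a$ without constant term such that
\begin{equation}\label{eq:K}
  K_a(z)=\frac1z\bigl(1+R_a(z)\bigr)
  \quad\text{satisfies}\quad G_a(K_a(z))=z .
\end{equation}
Voiculescu \cite{Voiculescu} proved that $R_{a+b}=R_a+R_b$ for free $a$ and
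$b$. Behind this identity is an expansion of the resolvent of a free sum in
alternating products, which for free products of groups goes back to work
on random walks \cite{CS,Woess}.

Lehner's theorem gives this expansion, decides when it converges in $L^2$,
and asserts that its sum is then a bounded operator. The last assertion is
the substantial one, and the proof in \cite{Lehner} has two steps. A study
of the poles of a generating function, modelled on \cite{FTS}, shows that
the terms decay geometrically in $L^2$. The decay is then transferred to
the operator norm by the version of Haagerup's inequality \cite{Haagerup}
for free products due to Dykema, Haagerup and R{\o}rdam
\cite[Lemma~3.4]{DHR}. Related later results also rest on inequalities of
Haagerup type; see Bordenave and Collins \cite{BC} for non-backtracking
operators and Miyagawa \cite{Miyagawa} for rational functions of free
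semicircular elements. For two summands Lehner gave a shorter argument,
taken up in \cite{BBH,LNSZ}, which quotes the spectral radius formula of
Haagerup and Larsen \cite[Proposition~4.1]{HL} instead.

We use none of these results. Our only estimate is
\[
  \norm{uv}\le\norm{u}_2\norm{v}+\norm{u}\,\norm{v^*}_2
\]
for a product without cancellation. The operator norm occurs on both sides,
which is why the proof takes only a few lines. It is nevertheless enough.
Once the $L^2$-norms of the terms are small, doubling the length halves the
operator norm, and submultiplicativity does the rest. No rate of decay in
$L^2$ has to be established.

The two devices involved are old. Splitting $L^2$ according to the first
letter of a word goes back to Powers \cite{Powers} and Haagerup
\cite{Haagerup}. It underlies the inequalities of \cite{DHR,RX} and the
formula of \cite{HL}, which is the closest precedent for our estimate.
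Comparing two norms by doubling the exponent is known in Banach algebra
theory as Brandenburg's trick \cite{Brandenburg}. What we add is the
observation that together they suffice. The algebraic part of the proof is
that of \cite{Lehner}, with the details supplied.

In section~\ref{sec:words} we recall the scalar products of words.

In section~\ref{sec:resolvent} we state and prove the theorem.

In section~\ref{sec:two} we recover the formula of Haagerup and Larsen.

Finally, section~\ref{sec:example} shows by an example that the trace
property, which enters \cite{Lehner} through the Haagerup inequality,
cannot simply be omitted.

\section{Words in free subalgebras}
\label{sec:words}

Let $\alg{A}_1,\dots,\alg{A}_N$ be free unital $C^*$-subalgebras of a
$C^*$-probability space $(\alg{A},\phi)$. Norms and spectra do not change
on passing to a unital $C^*$-subalgebra, so we always assume that the
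$\alg{A}_i$ generate $\alg{A}$. Let $L^2(\phi)$ be the completion of
$\alg{A}$ for the scalar product $\langle a,b\rangle=\phi(b^*a)$, with norm
$\norm{\cdot}_2$. The words span a dense subspace. The action of $\alg{A}$
on $L^2(\phi)$ by left multiplication is faithful, hence isometric.

Words of different types are orthogonal, and for words of the same type
\begin{equation}\label{eq:scalar}
  \langle a_1\cdots a_n,\,b_1\cdots b_n\rangle
  =\langle a_1,b_1\rangle\cdots\langle a_n,b_n\rangle .
\end{equation}
To see this standard fact, consider
$\phi(b_m^*\cdots b_1^*a_1\cdots a_n)$. By freeness it vanishes if exactly
one of the words is empty or if they begin in different algebras. If they
begin in the same algebra, the centered part of $b_1^*a_1$ contributes
nothing. So we may replace $b_1^*a_1$ by $\phi(b_1^*a_1)$ and use
induction.

\section{The free resolvent}
\label{sec:resolvent}

Given elements $S_1,\dots,S_N$ of a unital algebra, put $W_0=I$ and
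\[
  W_n=\sum_{i_1\ne i_2\ne\dots\ne i_n}S_{i_1}S_{i_2}\cdots S_{i_n}
  \qquad(n\ge1),
\]
where neighbouring indices are required to differ. Let $W_n^{ij}$ be the
part of this sum with $i_1=i$ and $i_n=j$. We begin with the well known
summation formula, cf.\ \cite{FTS} and \cite[Lemma~3.1]{Lehner}.

\begin{Lemma}\label{lem:sum}
Let $\alg{B}$ be $\IC$, an algebra $\alg{A}[[z]]$ of formal power series,
or a $C^*$-probability space $\alg{A}$. Let $S_1,\dots,S_N\in\alg{B}$ be
such that all $I+S_i$ are invertible, and put
\[
  D=I-\sum_i(I+S_i)^{-1}S_i .
\]
If all the series $\sum_nW_n^{ij}$ converge in $\alg{B}$, then
$W=\sum_{n\ge0}W_n$ is the inverse of $D$. If $\alg{B}=\alg{A}$ and they
converge only in $L^2(\phi)$, then $DW=I$ holds in $L^2(\phi)$.
\end{Lemma}

\begin{proof}
Let $U_i=\sum_{j,n}W_n^{ij}$. Splitting off the first factor gives
$U_i=S_i(W-U_i)$, that is, $U_i=(I+S_i)^{-1}S_iW$. Hence
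$I=W-\sum_iU_i=DW$. This uses only left multiplications, so it is valid in
$L^2(\phi)$ too. In $\alg{B}$ we can also split off the last factor, which
gives $WD=I$.
\end{proof}

\begin{Theorem}[Lehner]\label{thm:main}
Let $T_1,\dots,T_N$ be free elements of a non-commutative probability space
$(\alg{A},\phi)$, with transforms $K_i$ and $R_i$ as in \eqref{eq:K}. Put
$T=\sum T_i$ and $K(z)=\frac1z(1+\sum R_i(z))$, and define centered
elements $S_i=S_i(z)$ by
\[
  (K_i(z)-T_i)^{-1}=z(I+S_i).
\]
\begin{enumerate}[(i)]
\item As formal power series in $z$,
\begin{equation}\label{eq:resolvent}
  (K(z)-T)^{-1}
  =z\Bigl(I+\sum_{n=1}^\infty\,\sum_{i_1\ne\dots\ne i_n}
     S_{i_1}\cdots S_{i_n}\Bigr).
\end{equation}
In particular $\phi((K(z)-T)^{-1})=z$ and $R_T=\sum R_i$.
\end{enumerate}
Suppose now that $(\alg{A},\phi)$ is a $C^*$-probability space and that the
$T_i$ are $*$-free. Fix $z\in\IC\setminus\{0\}$, let $K_i(z)$ be any number
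outside $\sigma(T_i)$ with $\phi((K_i(z)-T_i)^{-1})=z$, and put
$R_i(z)=zK_i(z)-1$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item The series \eqref{eq:resolvent} converges in $L^2(\phi)$ if and only
if
\begin{equation}\label{eq:theta}
  \theta:=\sum_i\frac{\norm{S_i}_2^2}{1+\norm{S_i}_2^2}<1 .
\end{equation}
Its sum $X$ then satisfies $(K(z)-T)X=I$, $\langle X,I\rangle=z$ and
\begin{equation}\label{eq:norm}
\begin{aligned}
  \norm{X}_2^2
  &=\abs{z}^2\Bigl(1+\sum_{n=1}^\infty\,\sum_{i_1\ne\dots\ne i_n}
      \norm{S_{i_1}}_2^2\cdots\norm{S_{i_n}}_2^2\Bigr)
   =\frac{\abs{z}^2}{1-\theta}\\
  &=\abs{z}^2\Bigl(1-\sum_i\Bigl(1-
      \frac{\abs{z}^2}{\norm{(K_i(z)-T_i)^{-1}}_2^2}\Bigr)\Bigr)^{-1}.
\end{aligned}
\end{equation}
\item If $\phi$ is a trace and the series converges in $L^2(\phi)$, then
$\sum_n\norm{W_n}<\infty$, the operator $K(z)-T$ is invertible in
$\alg{A}$, and \eqref{eq:resolvent} holds in operator norm. The same is
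true without the trace property if \eqref{eq:theta} holds both for the
$S_i$ and for the $S_i^*$.
\end{enumerate}
\end{Theorem}

In \cite{Lehner}, ``boundedness of the $L^2$-norm of the resolvent'' means
finiteness of the series in \eqref{eq:norm}, so (iii) contains the last
assertion of the theorem stated there. The following estimate takes the
place of the Haagerup inequality.

\begin{Proposition}\label{prop:product}
In the setting of section~\ref{sec:words}, let $m,n\ge1$ and $j\ne k$. Let
$u$ be a linear combination of words of length $m$ ending in $\alg{A}_j$,
and let $v$ be a linear combination of words of length $n$ beginning in
$\alg{A}_k$. Then
\[
  \norm{uv}\le\norm{u}_2\norm{v}+\norm{u}\,\norm{v^*}_2 .
\]
\end{Proposition}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2(\phi)$ onto the closed span of
the words beginning in $\alg{A}_j$. The remaining words, including $I$,
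span a dense subspace of the range of $I-P$. If $\eta,\eta'$ are two of
them and $w,w'$ are words occurring in $u$, then $w\eta$ and $w'\eta'$ are
again words. As $w$ and $w'$ have equal length, section~\ref{sec:words}
gives
$\langle w\eta,w'\eta'\rangle=\langle w,w'\rangle\langle\eta,\eta'\rangle$.
By sesquilinearity, $\norm{u(I-P)}\le\norm{u}_2$.

The words of $v^*$ end in $\alg{A}_k$, so words beginning in $\alg{A}_j$
can be appended to them. The same argument therefore gives
$\norm{Pv}=\norm{v^*P}\le\norm{v^*}_2$. Now write $uv=u(I-P)v+uPv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both settings $(I+S_i)^{-1}=I+R_i(z)-zT_i$. Hence
$(I+S_i)^{-1}S_i=zT_i-R_i(z)$, and the element $D$ of Lemma~\ref{lem:sum}
is
\begin{equation}\label{eq:D}
  D=z(K(z)-T).
\end{equation}

(i) Each $S_i$ is divisible by $z$, so $W_n^{ij}$ is divisible by $z^n$ and
Lemma~\ref{lem:sum} applies in $\alg{A}[[z]]$. This is
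\eqref{eq:resolvent}. By freeness $\phi(W_n)=0$ for $n\ge1$. Thus
$G_T(K(z))=z$, which says that $R_T=\sum R_i$.

(ii) Put $x_i=\norm{S_i}_2^2$. By section~\ref{sec:words} the words
$S_{i_1}\cdots S_{i_n}$ are pairwise orthogonal, with squared norms
$x_{i_1}\cdots x_{i_n}$. So the series converges in $L^2(\phi)$ exactly
when
\[
  s=1+\sum_{n=1}^\infty\,\sum_{i_1\ne\dots\ne i_n}x_{i_1}\cdots x_{i_n}
\]
is finite. In that case all its subseries converge as well, and
$\norm{X}_2^2=\abs{z}^2s$.

If $s<\infty$, Lemma~\ref{lem:sum} for the numbers $x_i$ gives
$(1-\theta)s=1$, and so $\theta<1$. Conversely, let $\theta<1$. Let $t$ be
the partial sum of $s$ up to some length, and let $t_i$ be the part of $t$
with $i_1=i$. Then $t_i\le x_i(t-t_i)$, whence
$t=1+\sum t_i\le1+\theta t$. Thus $s\le(1-\theta)^{-1}$.

The identity $(K(z)-T)X=I$ follows from Lemma~\ref{lem:sum} and
\eqref{eq:D}, and $\langle X,I\rangle=z$ by orthogonality. The last form of
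\eqref{eq:norm} comes from
$\norm{(K_i(z)-T_i)^{-1}}_2^2=\abs{z}^2(1+x_i)$.

(iii) Put
\[
  \alpha_n=\sum_{i,j}\norm{W_n^{ij}},\qquad
  \beta_n=\sum_{i,j}\bigl(\norm{W_n^{ij}}_2+\norm{(W_n^{ij})^*}_2\bigr).
\]
Convergence in $L^2(\phi)$ implies
$\norm{W_n^{ij}}_2\le\norm{W_n}_2\to0$. The same holds for the adjoints,
either by the trace property or by the proof of (ii) applied to the
$S_i^*$. Thus $\beta_n\to0$.

Cutting each word after its $m$-th letter, we have
\[
  W_{m+n}^{il}=\sum_{j\ne k}W_m^{ij}W_n^{kl}.
\]
Estimate the products on the right, first trivially and then, for $m=n$, by
Proposition~\ref{prop:product}. Summing over all indices gives
\[
  \alpha_{m+n}\le\alpha_m\alpha_n
  \qquad\text{and}\qquad
  \alpha_{2n}\le\beta_n\alpha_n .
\]
By the second inequality $\alpha_{2n}\le\alpha_n/2$ for all large $n$, so
$\alpha_p<1$ for some $p$. By the first,
\[
  \sum_{n\ge1}\alpha_n\le\frac{\alpha_1+\dots+\alpha_p}{1-\alpha_p}<\infty .
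\]
Hence Lemma~\ref{lem:sum} applies in $\alg{A}$, and by \eqref{eq:D} the
element $z\sum_nW_n$ is the inverse of $K(z)-T$.
\end{proof}

\section{Case of two operators}
\label{sec:two}

The treatment of two summands in \cite[section~4]{Lehner} starts from the
following formula for the spectral radius $\rho$. It too is an immediate
consequence of Proposition~\ref{prop:product}.

\begin{Corollary}[{\cite[Proposition~4.1]{HL}}]
If $a$ and $b$ are centered $*$-free elements of a tracial
$C^*$-probability space, then $\rho(ab)=\norm{a}_2\norm{b}_2$.
\end{Corollary}

\begin{proof}
Put $r=\norm{a}_2\norm{b}_2$. By \eqref{eq:scalar} and
Proposition~\ref{prop:product},
\[
  r^n=\norm{(ab)^n}_2\le\norm{(ab)^n}
  \qquad\text{and}\qquad
  \norm{(ab)^{2n}}\le2r^n\norm{(ab)^n}.
\]
Taking $n$-th roots and limits gives $r\le\rho(ab)$ and
$\rho(ab)^2\le r\rho(ab)$.
\end{proof}

\section{An example}
\label{sec:example}

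For a state which is not a trace, condition \eqref{eq:theta} alone does not
imply invertibility. Equip $M_2(\IC)$ with the state
$x\mapsto\frac45x_{11}+\frac15x_{22}$, and let $(\alg{A},\phi)$ be the
reduced free product of two copies. A reduced free product of faithful
states is faithful \cite{Dykema}, so this is a $C^*$-probability space.

Let $T_1$ and $T_2$ be the two copies of $\frac{\sqrt5}{2}e_{12}$. They are
centered and have square zero, so $K_1(z)=K_2(z)=K(z)=1/z$ and $S_i=zT_i$.
Moreover $\norm{T_i}_2^2=\frac14$ and $\norm{T_i^*}_2^2=1$. At $z=1$ we get
$\theta=\frac25$, and \eqref{eq:resolvent} converges in $L^2(\phi)$.

On the other hand, for $k\ge1$ the power $(T^*)^k$ is the sum of the two
alternating words of length $k$ in $T_1^*$ and $T_2^*$. These powers are
therefore orthogonal, each of squared norm $2$. The vectors
$\xi_n=T^*+\dots+(T^*)^n$ satisfy
\[
  \norm{\xi_n}_2=\sqrt{2n},\qquad
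  \norm{(I-T^*)\xi_n}_2=\norm{T^*-(T^*)^{n+1}}_2=2 .
\]
Thus $K(1)-T=I-T$ is not invertible, and the condition on the adjoints in
Theorem~\ref{thm:main}(iii) cannot be dropped.

\end{document}
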